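\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IFL}{\textbf{IF-LFP}}
\newcommand{\SOL}{\textbf{SO-LFP}}
\newcommand{\ESOL}{\textbf{ESO-LFP}}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Independence-friendly Fixpoint Logic on Infinite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independence-friendly fixpoint logic is Bradfield's extension of IF-logic by least and greatest fixpoints. Bradfield and Kreutzer \cite{BK} showed that on finite models it captures exponential time and contains second-order logic. We determine its expressive power on infinite models. A class of infinite models is definable if and only if it consists of the models having an expansion whose first-order theory lies in a given $\Sigma^1_2$ set. It follows that the logic defines exactly the $\Sigma^1_2$ sets in arithmetic, that it does not contain second-order logic, and that on infinite models its alternation hierarchy collapses to the level $\mu\nu$ and no further.
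\end{abstract}

\section{Introduction}

In the independence-friendly logic (IF-logic) of Hintikka and Sandu \cite{HS}, a quantifier can be declared independent of earlier ones. Its sentences have the strength of existential second-order logic \cite{End}, \cite{Wal}. Under the semantics of Hodges \cite{Hod}, a formula denotes a family of sets of assignments. These families form a complete lattice, and Bradfield \cite{Bra03} used this to add least and greatest fixpoints. We write \IFL{} for the resulting logic, always with this compositional semantics.

Bradfield and Kreutzer \cite{BK} proved that on finite models \IFL{} captures \textsc{ExpTime}, and hence contains second-order logic, and that its combined complexity is \textsc{ExpSpace}-hard. They suggested that the connection with second-order logic may be part of a general equivalence. The expressive power on infinite models was left open, and to our knowledge it has not been determined even for the standard model of arithmetic. We settle this problem. A class of infinite models is definable in \IFL{} exactly when membership in it has the form
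\begin{center}
``some expansion of the model has its first-order theory in $A$''
\end{center}
for a lightface $\Sigma^1_2$ set $A$ (Theorem \ref{main}). The same description applies to open formulas. On the way we show that \IFL{} is the existential fragment of second-order fixpoint logic, and that its combined complexity is \textsc{2ExpTime}-complete.

The result separates \IFL{} from the usual least fixpoint logic \textbf{LFP} in several ways. In arithmetic, \textbf{LFP} defines only $\Delta^1_2$ sets and has a strict alternation hierarchy \cite{Lub}, \cite{Bra98}. By contrast, \IFL{} defines all $\Sigma^1_2$ sets, and one alternation suffices. On the other hand, sentences of \IFL{} are preserved under ultrapowers, so they cannot express that an infinite graph is connected. We also characterize a natural extension which does contain \textbf{LFP}. It too has the strength of $\Sigma^1_2$ in arithmetic.

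Our translation into \IFL{} builds on three known techniques. Functions are carried through a fixpoint induction inside a team, as in \cite{BK}. First-order statements about them are made with dependence atoms, as in \cite{Vaa} and \cite{KV}. In the extensions of \IFL{}, universal function quantifiers are simulated by intuitionistic implications, as in Yang \cite{Yang}.

Vocabularies are finite unless stated otherwise, and models have at least two elements. A \emph{team} $X$ of a model $M$ is a set of assignments with a common finite domain. For $F:X\to M$ we put $X(F/x)=\{s(F(s)/x)\mid s\in X\}$, and we put $X(M/x)=\{s(a/x)\mid s\in X,\ a\in M\}$. For a tuple $\ov t$ of terms, $X[\ov t]$ is the relation $\{s(\ov t)\mid s\in X\}$. The classes $\Sigma^0_1$, $\Pi^0_1$, $\Sigma^1_1$ and $\Sigma^1_2$ are lightface; see \cite{Mos} for their closure properties and normal forms. We write $\mathcal N$ for $(\omega,0,S,+,\cdot)$.

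\section{Fixpoints over Teams and Fixpoints over Functions}

In this section we define \IFL{} and the second-order logics with which it will be compared.

The negation of \IFL{} is game negation. It can be moved to the atoms, interchanging $\mu$ and $\nu$. Slashes on conjunctions and universal quantifiers then have no effect on truth. So we use the grammar
\[\phi::=\alpha\mid\phi\wedge\phi\mid\phi\vee_{/W}\phi\mid\forall x\phi\mid(\exists x/W)\phi\mid Z(\ov t)\mid[\mu Z(\ov x).\phi](\ov t)\mid[\nu Z(\ov x).\phi](\ov t),\]
where $\alpha$ is a first-order literal, $Z$ is a fixpoint variable, and $W$ is a finite set of variables, omitted when empty. Each formula is considered with a \emph{domain}, a finite set of variables which includes its free ones. A quantifier adds its variable to the domain, and the \emph{body} $\phi$ of a fixpoint has domain $\ov x$. In \cite{Bra03} and \cite{BK} a body may also have parameters, which are kept in the teams and passed on unchanged. We list them among the arguments of $Z$, which amounts to the same thing.

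A function on a team is \emph{$W$-uniform} if it has the same value on any two assignments that agree outside $W$. A $k$-ary \emph{team property} is a family of subsets of $M^k$ that contains $\emptyset$ and is closed under subsets. The $k$-ary team properties form a complete lattice under inclusion, with least element $\{\emptyset\}$. Given an interpretation $\rho$ of the fixpoint variables by team properties, satisfaction is defined as follows:
\begin{itemize}
\item $M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$;
\item $M\models_X\phi\wedge\psi$ iff $X$ satisfies both conjuncts;
\item $M\models_X\phi_0\vee_{/W}\phi_1$ iff there is a $W$-uniform $F:X\to\{0,1\}$ such that $F^{-1}(i)$ satisfies $\phi_i$ for $i=0,1$;
\item $M\models_X\forall x\phi$ iff $X(M/x)$ satisfies $\phi$;
\item $M\models_X(\exists x/W)\phi$ iff $X(F/x)$ satisfies $\phi$ for some $W$-uniform $F:X\to M$;
\item $M\models_X Z(\ov t)$ iff $X[\ov t]\in\rho(Z)$;
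\item $M\models_X[\mu Z(\ov x).\phi](\ov t)$ iff $X[\ov t]$ belongs to the least fixpoint of the operator
\[\mathcal Z\mapsto\{Y[\ov x]\mid dom(Y)=\ov x\text{ and $M\models_Y\phi$ under }\rho(\mathcal Z/Z)\},\]
and likewise for $\nu$ and the greatest fixpoint.
\end{itemize}
A simultaneous induction shows that the empty team satisfies every formula, that satisfaction passes to subteams, and that it is monotone in $\rho$. Hence the fixpoints exist. A sentence is \emph{true} if the team $\{\emptyset\}$ satisfies it. A quantifier-free formula without slashes or fixpoints holds in a team iff it holds at each of its assignments.

\begin{remark}\label{example}
Least fixpoints require the induction to end for the team as a whole. In $\mathcal N$, the $n$-th approximation of $[\mu Z(x).\,x=0\vee\exists y(x=Sy\wedge Z(y))](x)$ consists of the subsets of $\{0,\dots,n-1\}$. The least fixpoint consists of the finite sets. So every singleton team satisfies this formula, but its universal closure is not true.
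\end{remark}

Over a domain $V$, the \emph{dependence atom} $\dep{\ov x,y}$ abbreviates $(\exists z/V\setminus\ov x)\,z=y$, with $z$ new. It says that $y$ is a function of $\ov x$ on the team. In particular, $\dep{y}$ says that $y$ is constant.

We shall consider two extensions by the intuitionistic implication of \cite{AV}. The logic $\IFL[\to]$ allows formulas $\dep{\ov x,y}\to\phi$. Such a formula holds in $X$ iff every subteam of $X$ satisfying $\dep{\ov x,y}$ satisfies $\phi$. The logic $\IFL[\to_0]$ allows only the formulas $\dep{y}\to\phi$. The three properties noted above remain valid.

\begin{definition}
\emph{Second-order fixpoint logic} \SOL{} has the grammar
\[\Phi::=\theta\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\exists f\Phi\mid\forall f\Phi\mid Z(\ov g)\mid[\mu Z(\ov f).\Phi](\ov g)\mid[\nu Z(\ov f).\Phi](\ov g).\]
Here $f,\ov f,\ov g$ are function variables of arities $\geq0$, and $\theta$ is a first-order sentence in which function variables may occur. The free function variables of a body are among $\ov f$. The semantics is the classical one, with $Z$ ranging over sets of tuples of functions of the appropriate arities. The fragment without $\forall f$ is called \ESOL. The fragment in which $\forall f$ occurs only for nullary $f$ is called $\ESOL[\forall_0]$.
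\end{definition}

Nullary function variables serve as individual variables. Note that \ESOL{} can quantify universally over individuals only inside the sentences $\theta$. We use relation variables freely, coding a relation as $\{\ov a\mid F(\ov a)=G(\ov a)\}$ by a pair of functions. In displayed formulas we suppress arguments of fixpoint variables which are passed on unchanged, and we write $Z(t)$ for $\exists y(y=t\wedge Z(y))$.

In any of these logics, a \emph{$\mu$-formula} is one without $\nu$, and a \emph{$\nu$-formula} is one without $\mu$. A \emph{$\nu\mu$-formula} is one in which no variable bound by $\mu$ occurs free in a subformula beginning with $\nu$.

\section{Existential Second-order Fixpoints are Expressible in IF-LFP}

In this section we translate between the two kinds of fixpoints. The results hold on finite and infinite models alike.

Fix $q\geq1$ bounding the arities of the function variables in the formula to be translated, and variables $\ov u=u_1\dots u_q$. For a function variable $f$ of arity $r$, let $v_f$ be a new variable and let $\ov u^f=u_1\dots u_r$. A team $X$ \emph{represents} the values $\ov F$ of $\ov f$ if $X[\ov u]=M^q$ and
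\[s(v_{f_i})=F_i(s(\ov u^{f_i}))\quad\text{for all $i$ and all $s\in X$.}\]
The domain of $X$ may contain further variables. The relation $X[\ov u\,v_{\ov f}]$ depends only on $\ov F$, and we denote it by $T_{\ov F}$.

The first lemma deals with first-order statements about represented functions. Its method is that of \cite{Vaa} and \cite{KV}.

\begin{lemma}\label{fo}
For every first-order sentence $\theta(\ov f)$ there is a fixpoint-free formula $\theta^*$ such that, whenever $X$ represents $\ov F$,
\[M\models_X\theta^*\Longleftrightarrow(M,\ov F)\models\theta.\]
\end{lemma}
\begin{proof}
Skolemize $\theta$ to $\exists\ov g\forall\ov z\psi$ with $\psi$ quantifier-free. Treat each occurrence $h\ov t$ of a function variable once, replacing $\psi(h\ov t)$ by $\ov x\neq\ov t\vee\psi(h\ov x)$, where $\ov x$ is a tuple of new universally quantified variables. We may thus assume that the occurrences are $h_1\ov x^1,\dots,h_m\ov x^m$, where the $\ov x^j$ are disjoint tuples of distinct variables from $\ov z$. Let $\psi'$ result from $\psi$ by putting a new variable $y_j$ in place of the $j$-th occurrence. Let $\chi$ be the conjunction of the formulas
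\begin{align*}
&\ov x^j\neq\ov x^k\vee y_j=y_k&&\text{for $h_j$ and $h_k$ the same variable,}\\
&\ov x^j\neq\ov u^{f_i}\vee y_j=v_{f_i}&&\text{for $h_j$ the variable $f_i$.}
\end{align*}
An inequality of empty tuples is omitted. With $\psi'$ in negation normal form, put
\[\theta^*:=\forall\ov z\exists y_1\dots\exists y_m\Big(\bigwedge_{j}\dep{\ov x^j,y_j}\wedge\chi\wedge\psi'\Big).\]
The choices of the $y_j$ which satisfy the dependence atoms are those of the form $y_j=H_j(\ov x^j)$ for total functions $H_j$. The tuples $\ov u,\ov x^1,\dots,\ov x^m$ take all combinations of values. So $\chi$ holds iff $H_j=H_k$ whenever $h_j$ is $h_k$, and $H_j=F_i$ whenever $h_j$ is $f_i$. In that case the $H_j$ give values to $\ov g$, and $\psi'$ holds iff these values and $\ov F$ satisfy $\forall\ov z\psi$.
\end{proof}

We now extend the translation to \SOL, renaming bound variables where necessary. With $a,b$ new and $\eta\in\{\mu,\nu\}$, let
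\begin{align*}
(\Phi\wedge\Psi)^*&:=\Phi^*\wedge\Psi^*,\\
(\Phi\vee\Psi)^*&:=\exists a\exists b\big(\dep{a}\wedge\dep{b}\wedge((a=b\wedge\Phi^*)\vee(a\neq b\wedge\Psi^*))\big),\\
(\exists f\Phi)^*&:=\exists v_f\big(\dep{\ov u^f,v_f}\wedge\Phi^*\big),\\
(\forall f\Phi)^*&:=\forall v_f\big(\dep{\ov u^f,v_f}\to\Phi^*\big),\\
Z(\ov g)^*&:=Z(\ov u\,v_{\ov g}),\\
\big([\eta Z(\ov f).\Phi](\ov g)\big)^*&:=[\eta Z(\ov u\,v_{\ov f}).\Phi^*](\ov u\,v_{\ov g}).
\end{align*}
The clause for $\forall f$ is taken from \cite{Yang}. For a team property $\mathcal Z$, let $\mathcal Z^\flat=\{\ov F\mid T_{\ov F}\in\mathcal Z\}$, and let $\rho^\flat(Z)=\rho(Z)^\flat$.

\begin{lemma}\label{star}
Suppose that $X$ represents values $\ov F$ of the free function variables of $\Phi$. Then $M\models_X\Phi^*$ under $\rho$ iff $(M,\ov F)\models\Phi$ under $\rho^\flat$.
\end{lemma}
\begin{proof}
We use induction on $\Phi$. The first-order case is Lemma \ref{fo}. Conjunctions and the atoms $Z(\ov g)$ are immediate.

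In the case of a disjunction, $a$ and $b$ are constant. So one disjunct receives the whole team, which still represents $\ov F$, and the other receives the empty team. Either disjunct can be chosen, because $|M|\geq2$.

For the quantifiers, let $X_G$ be the extension of $X$ by $v_f=G(\ov u^f)$. This team represents $\ov F,G$. The teams $X(H/v_f)$ satisfying $\dep{\ov u^f,v_f}$ are exactly the teams $X_G$, which settles the case $\exists f$. Each $X_G$ is also a subteam of $X(M/v_f)$ satisfying this atom, and every such subteam is contained in some $X_G$. Since satisfaction passes to subteams, $X$ satisfies $(\forall f\Phi)^*$ iff every $X_G$ satisfies $\Phi^*$.

Finally, let $\Gamma$ and $\Gamma^*$ be the operators given by a body $\Phi$ and by $\Phi^*$. The induction hypothesis, applied to the teams with domain $\ov u\,v_{\ov f}$ and relation $T_{\ov F}$, gives
\[\Gamma^*(\mathcal Z)^\flat=\Gamma(\mathcal Z^\flat).\]
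The map $\flat$ preserves unions, intersections and the greatest element. It preserves the least element as well, since no $T_{\ov F}$ is empty. By transfinite induction, it sends each approximation of either fixpoint of $\Gamma^*$ to the corresponding approximation for $\Gamma$. Hence it sends the fixpoints to the fixpoints.
\end{proof}

The next lemma gives the opposite translation.

\begin{lemma}\label{plus}
For every formula $\phi$ of $\IFL[\to]$ with domain $\ov x$ and no free fixpoint variables, there is a formula $\phi^+(R)$ of \SOL{} such that
\[M\models_X\phi\Longleftrightarrow(M,X[\ov x])\models\phi^+.\]
If $\phi$ is in \IFL, then $\phi^+$ is in \ESOL. If $\phi$ is in $\IFL[\to_0]$, then $\phi^+$ is in $\ESOL[\forall_0]$.
\end{lemma}
\begin{proof}
A literal becomes a first-order sentence. Each clause for $\wedge$, $\vee_{/W}$, $\forall x$ and $(\exists x/W)$ asks for one or two teams which satisfy the immediate subformulas and are related to $X$ by an existential second-order condition. It can therefore be copied into \ESOL. An implication needs one universal relation quantifier. If its antecedent is $\dep{y}$, it suffices to consider the teams $\{s\in X\mid s(y)=a\}$, so a universal individual quantifier is enough. For the remaining cases, let $\delta(R,R')$ be a first-order sentence saying that $R'=X[\ov t]$ when $R=X[\ov x]$, and put
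\begin{align*}
Z(\ov t)^+&:=R=\emptyset\vee\exists R'\big(\delta(R,R')\wedge Z(R')\big),\\
\big([\eta Z(\ov y).\psi](\ov t)\big)^+&:=R=\emptyset\vee\exists R'\big(\delta(R,R')\wedge[\eta Z(R'').\psi^+(R'')](R')\big).
\end{align*}

Say that a set $\mathcal Y$ of codes \emph{matches} a team property $\mathcal Z$ if a code of a nonempty relation is in $\mathcal Y$ exactly when that relation is in $\mathcal Z$. We prove the equivalence by induction, allowing free fixpoint variables with matching interpretations. Only the fixpoint case needs an argument. The least elements of the two lattices match, and so do the greatest. Matching is preserved by unions and intersections, and by the two operators in view of the induction hypothesis. So all approximations match, and therefore the fixpoints do.
\end{proof}

\begin{theorem}\label{equiv}
On the level of sentences, \IFL{} is equivalent to \ESOL, the logic $\IFL[\to_0]$ is equivalent to $\ESOL[\forall_0]$, and $\IFL[\to]$ is equivalent to \SOL. The translations preserve the number, kind and nesting of the fixpoint operators, and the property of being a $\nu\mu$-formula.
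\end{theorem}
\begin{proof}
By Lemma \ref{star}, a sentence $\Phi$ is equivalent to $\forall\ov u\,\Phi^*$. For the converse, apply Lemma \ref{plus} to the team $\{\emptyset\}$.
\end{proof}

As a first application, we improve the \textsc{ExpSpace} lower bound of \cite{BK} to an exact one.

\begin{corollary}
Deciding whether a given sentence of \IFL{} is true in a given finite model is \textsc{2ExpTime}-complete. It is hard already for a fixed two-element model and sentences with a single least fixpoint.
\end{corollary}
\begin{proof}
Each subformula of $\phi$ has at most $N=2^{|M|^{|\phi|}}$ teams, and each fixpoint iteration has at most $N$ steps. So direct evaluation takes time $N^{O(|\phi|)}$.

By \cite{CKS}, every problem in \textsc{2ExpTime} is accepted by an alternating machine with binary branching which uses $2^m$ tape cells, where $m$ is polynomial in the input length. In the model $(\{0,1\},0,1)$, a configuration is coded by a fixed number of $m$-ary functions $\ov f$. Successor on $m$-bit strings has a quantifier-free definition of polynomial size. Hence there are first-order sentences of polynomial size saying that $\ov f$ is initial ($I$), accepting ($A$), existential ($E$) or universal ($U$), and that $\ov g$ is the $i$-th successor of $\ov f$ ($S_i$). With $\Psi_i:=\exists\ov g(S_i\wedge Z(\ov g))$, the machine accepts iff
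\[\exists\ov f\Big(I\wedge\big[\mu Z(\ov f).\,A\vee(E\wedge(\Psi_0\vee\Psi_1))\vee(U\wedge\Psi_0\wedge\Psi_1)\big](\ov f)\Big)\]
holds. The translation $*$ is computable in polynomial time.
\end{proof}

\section{Sentences of IF-LFP are Expressible by $\Sigma^1_2$ Sets of Theories}

We now prove the upper bound for infinite models. The point is that a sentence of \ESOL{} can be verified with countably many functions, however large the model is.

For each vocabulary $\tau$, fix an effective list $\psi_0,\psi_1,\dots$ of its first-order sentences. We identify the theory $\Th(M)$ of a $\tau$-model with an element of $2^\omega$.

\begin{definition}
Let $\Lambda$ be one of $\Pi^0_1,\Sigma^0_1,\Sigma^1_1,\Sigma^1_2$. A class $K$ of infinite $\sigma$-models is a \emph{$\PC(\Lambda)$ class} if there are a finite $\tau\supseteq\sigma$ and a set $A\subseteq2^\omega$ in $\Lambda$ such that, for every infinite $\sigma$-model $M$,
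\[M\in K\Longleftrightarrow\Th(M')\in A\text{ for some $\tau$-expansion $M'$ of $M$.}\]
\end{definition}

A sentence $\Phi$ of \SOL{} is an ordinary \textbf{LFP} sentence about the many-sorted structure of all functions on $M$, with the first-order parts $\theta$ as atoms. We can therefore use the evaluation game for \textbf{LFP}, which is valid on arbitrary structures (see \cite{Gra}).

Assume that each fixpoint variable is bound only once. A position consists of an occurrence of a subformula and values for the function variables. Eloise moves at $\vee$ and $\exists f$, and Abelard moves at $\wedge$ and $\forall f$. From $Z(\ov g)$ or $[\eta Z(\ov f).\Psi](\ov g)$, the play passes to the body $\Psi$ of $Z$, with $\ov f$ taking the values of $\ov g$. A play which reaches some $\theta$ is won by Eloise iff $\theta$ holds. For an infinite play, consider the outermost variable $Z$ whose atoms are visited infinitely often. The play eventually stays inside the body of $Z$, and Eloise wins iff $Z$ is bound by $\nu$. The sentence is true iff Eloise has a winning strategy.

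Now let $\Phi$ be in \ESOL, with function variables $f_1,\dots,f_p$. A \emph{shape} is a tree $t\subseteq\{0,1\}^*$ labelled by occurrences of subformulas, with $\Phi$ at the root, such that
\begin{itemize}
\item a node labelled by a first-order part $\theta$ is a leaf;
\item a node labelled by a conjunction has two children, labelled by the conjuncts;
\item any other node $w$ has the single child $w0$, labelled by a formula to which the game can pass from the label of $w$.
\end{itemize}
A shape is \emph{accepting} if each of its infinite branches meets Eloise's winning condition. This notion does not involve a model.

Take new function symbols $f_{i,w}$ for $i\leq p$ and $w\in t$, to record the value of $f_i$ at $w$. Let $\Delta(t)$ consist of the following first-order sentences:
\begin{itemize}
\item for a leaf $w$ labelled $\theta$, the sentence $\theta(f_{1,w},\dots,f_{p,w})$;
\item for a child $w'$ of $w$, the equations $\forall\ov x(f_{i,w'}\ov x=f_{j,w}\ov x)$ that the move prescribes. At $\wedge$ and $\vee$ all values are kept. At $\exists f$ all but that of $f$ are kept. On passing to a body, $\ov f$ receives the values of $\ov g$.
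\end{itemize}

\begin{lemma}\label{shape}
$M\models\Phi$ iff there is an accepting shape $t$ such that some expansion of $M$ satisfies $\Delta(t)$.
\end{lemma}
\begin{proof}
$\Longrightarrow$: Abelard moves only at conjunctions. So the plays which follow a winning strategy of Eloise form an accepting shape $t$. Interpreting $f_{i,w}$ as the value of $f_i$ in the position at $w$ satisfies $\Delta(t)$.

$\Longleftarrow$: Eloise follows $t$. At a node $w$ she chooses the disjunct labelling $w0$, or the function interpreting $f_{i,w0}$. By the equations in $\Delta(t)$, the free function variables at each node have the recorded values. She wins the finite plays by the sentences at the leaves, and the infinite ones because $t$ is accepting.
\end{proof}

\begin{theorem}\label{upper}
The infinite models of a sentence of \IFL{} form a $\PC(\Sigma^1_2)$ class. The class is $\PC(\Sigma^1_1)$ for a $\nu\mu$-sentence, $\PC(\Sigma^0_1)$ for a $\mu$-sentence, and $\PC(\Pi^0_1)$ for a $\nu$-sentence.
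\end{theorem}
\begin{proof}
By Theorem \ref{equiv}, we may work with a sentence $\Phi$ of \ESOL. Add to the vocabulary a constant $c$, a unary function symbol $d$, and function symbols $G_1,\dots,G_p$. Fix a computable injection $\#:\{0,1\}^*\to\omega$. Let $\Delta'(t)$ result from $\Delta(t)$ by writing $G_i(d^{\#w}c,\ov x)$ for $f_{i,w}(\ov x)$. In an infinite model the elements $d^nc$ can be made distinct. So such a model can be expanded to satisfy $\Delta(t)$ iff it can be expanded to satisfy $\Delta'(t)$. By Lemma \ref{shape}, we can take
\[A=\{T\in2^\omega\mid\Delta'(t)\subseteq T\text{ for some accepting shape }t\}.\]

Regard a shape as a labelling of $\{0,1\}^*$ by finitely many symbols, one of them blank. The condition ``$t$ is a shape and $\Delta'(t)\subseteq T$'' is $\Pi^0_1$. Acceptance is $\Pi^1_1$, so $A$ is $\Sigma^1_2$.

For a $\nu$-sentence every shape is accepting. Then $A$ is the projection of a $\Pi^0_1$ set along a Cantor space, and is $\Pi^0_1$. For a $\mu$-sentence the accepting shapes are the finite ones, by K\"onig's lemma, so $A$ is $\Sigma^0_1$.

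Let $\Phi$ be a $\nu\mu$-sentence, and call a node \emph{good} if it is labelled by an atom of a $\nu$-variable. A winning branch has infinitely many good nodes. Conversely, suppose that a branch has infinitely many good nodes. Let $Z$ be outermost among the $\nu$-variables which it visits infinitely often. The branch can leave the body of $Z$ only through an atom of a variable bound further out, and this must be a $\nu$-variable. So the branch eventually stays in the body of $Z$, and is winning. By K\"onig's lemma, $t$ is thus accepting iff for every $n$ there is an $m>n$ such that each node of length $m$ has a good ancestor of length at least $n$. This condition is arithmetical, so $A$ is $\Sigma^1_1$.
\end{proof}

\section{$\Sigma^1_2$ Sets of Theories are Expressible in IF-LFP}

In this section we show that all four bounds are exact, and draw the consequences. We need the following classical result.

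\begin{theorem}[Kleene \cite{Kle}, Craig and Vaught \cite{CV}]\label{cv}
If a computable first-order theory in a finite vocabulary has no finite models, then its models are exactly the models of a single existential second-order sentence.
\end{theorem}

This lets us write the theory of a model into the model itself. A fixpoint can then inspect it along closed terms, without ever meeting a nonstandard element. For $\Sigma^1_2$ we use the condition that no branch of a tree carries infinitely many marks, which is familiar from the theory of tree automata \cite{Rab}.

\begin{lemma}\label{lower}
Every $\PC(\Sigma^1_2)$ class is defined by a sentence of \ESOL{} with just two fixpoint operators, a $\nu$ inside a $\mu$. For a $\PC(\Sigma^1_1)$ class a $\mu$ inside a $\nu$ suffices, for a $\PC(\Sigma^0_1)$ class a single $\mu$ suffices, and for a $\PC(\Pi^0_1)$ class no fixpoint is needed.
\end{lemma}
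\begin{proof}
Let the class $K$ of $\sigma$-models be given by $\tau$ and $A$. Identify Baire space with the set $B$ of those $\beta\in2^\omega$ which have infinitely many $1$'s. By the usual normal forms, there is a computable relation $C$ on triples of binary strings such that $T\in A$ iff some $y\in2^\omega$ satisfies the appropriate one of the following conditions:
\begin{align}
\Sigma^1_2:\quad&\text{for every $\beta\in B$ there is an $n$ with }\neg C(T\rest n,y\rest n,\beta\rest n);\label{c1}\\
\Sigma^1_1:\quad&C(T\rest n,y\rest n,0^n)\text{ for infinitely many }n;\label{c2}\\
\Sigma^0_1:\quad&C(T\rest n,y\rest n,0^n)\text{ for some }n;\label{c3}\\
\Pi^0_1:\quad&C(T\rest n,y\rest n,0^n)\text{ for all }n.\label{c4}
\end{align}

Add to $\tau$ a constant $e$, unary function symbols $s_0,s_1$, and unary predicates $P,Q,N$. For binary strings $w$, define closed terms $e_w$ by letting $e_w$ be $e$ for the empty string, and $e_{wi}=s_ie_w$. For $a,b\in\{0,1\}^n$, let $\pi_{a,b}$ say that $P(e_{0^k})$ and $Q(e_{0^k})$ have the truth values $a(k)$ and $b(k)$ for all $k<n$. Let $\Gamma$ be the computable theory consisting of the axioms for infinity and the sentences
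\begin{align*}
P(e_{0^n})&\leftrightarrow\psi_n&&(n\in\omega),\\
N(e_w)&\leftrightarrow\bigvee\{\pi_{a,b}\mid a,b\in\{0,1\}^{|w|},\ C(a,b,w)\}&&(w\in\{0,1\}^*),
\end{align*}
where $\psi_n$ is the $n$-th $\tau$-sentence.

In a model of $\Gamma$, let $T$ be the theory of the $\tau$-reduct, and let $y(n)$ be the truth value of $Q(e_{0^n})$. Then
\begin{equation}\label{N}
N(e_w)\Longleftrightarrow C(T\rest|w|,\,y\rest|w|,\,w).
\end{equation}
Conversely, take any infinite $\tau$-model and any $y\in2^\omega$. We can make the elements $e_w$ distinct, and then define $P$, $Q$ and $N$ on them so as to obtain a model of $\Gamma$ with this $y$.

Consider the formulas
\begin{align*}
\Theta_1&:=\big[\mu Z(x).[\nu Z'(z).\,\neg N(z)\vee(Z'(s_0z)\wedge Z(s_1z))](x)\big](e),\\
\Theta_2&:=\big[\nu Z(x).[\mu Z'(z).\,(N(z)\wedge Z(s_0z))\vee Z'(s_0z)](x)\big](e),\\
\Theta_3&:=\big[\mu Z(x).\,N(x)\vee Z(s_0x)\big](e).
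\end{align*}
In the game for $\Theta_1$, Abelard's choices spell out some $\beta\in2^\omega$, and the play visits the elements $e_{\beta\rest n}$. Eloise can stop and win exactly at the elements outside $N$. She wins an infinite play iff the atom of $Z$ is visited finitely often, that is, iff $\beta\notin B$. By (\ref{N}), $\Theta_1$ therefore expresses (\ref{c1}) in models of $\Gamma$. The games for $\Theta_2$ and $\Theta_3$ visit the elements $e_{0^n}$. Eloise wins the first iff infinitely many of them lie in $N$, and the second iff one of them does. So these formulas express (\ref{c2}) and (\ref{c3}).

By Theorem \ref{cv}, $\Gamma$ is equivalent to a sentence $\exists\ov g\,\gamma$ with $\gamma$ first-order. For $i=1,2,3$, quantify existentially over all symbols of $\gamma\wedge\Theta_i$ that are not in $\sigma$. The result is a sentence of \ESOL{} which defines $K$ in the corresponding case. In case (\ref{c4}), add the sentences $N(e_{0^n})$ to $\Gamma$ and use no $\Theta_i$.
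\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
A class of infinite models is the class of infinite models of a sentence of \IFL{} if and only if it is a $\PC(\Sigma^1_2)$ class. In the same way, the $\nu\mu$-sentences correspond to $\PC(\Sigma^1_1)$, the $\mu$-sentences to $\PC(\Sigma^0_1)$, and the $\nu$-sentences to $\PC(\Pi^0_1)$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{upper} with Lemma \ref{lower} and Theorem \ref{equiv}.
\end{proof}

For open formulas we obtain an analogue of the theorem of Kontinen and V\"a\"an\"anen \cite{KV} on dependence logic.

\begin{theorem}\label{open}
Let $K$ be a class of pairs $(M,R)$ with $M$ infinite and $R\subseteq M^k$. The following are equivalent.
\begin{enumerate}
\item There is a formula $\phi(\ov x)$ of \IFL{} such that, for infinite $M$, we have $M\models_X\phi$ iff $(M,X[\ov x])\in K$.
\item $K$ is a $\PC(\Sigma^1_2)$ class, and $\{R\mid(M,R)\in K\}$ is a team property for every infinite $M$.
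\end{enumerate}
\end{theorem}
\begin{proof}
$1\Longrightarrow2$: By Lemma \ref{plus}, $K$ is the class of infinite models of a sentence of \ESOL{} with a relation symbol $R$. Apply Theorems \ref{equiv} and \ref{upper}.

$2\Longrightarrow1$: Take the sentence for $K$ given by Lemma \ref{lower}. Replace $R$ in it by a code $f,g$, passed unchanged through the fixpoints, and call the result $\Phi$. Put
\[\phi(\ov x):=\forall\ov u\exists v_f\exists v_g\big(\dep{\ov u^f,v_f}\wedge\dep{\ov u^g,v_g}\wedge(\ov x\neq\ov u^f\vee v_f=v_g)\wedge\Phi^*\big).\]
By Lemma \ref{star}, a nonempty team $X$ satisfies $\phi$ iff $(M,R)\in K$ for some $R\supseteq X[\ov x]$. By closure under subsets, this means that $(M,X[\ov x])\in K$. For the empty team both sides hold.
\end{proof}

Say that $\phi(x)$ \emph{defines} the set of those $n$ for which the team $\{x\mapsto n\}$ satisfies $\phi$.

\begin{corollary}\label{arith}
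In $\mathcal N$, the team properties definable in \IFL{} are exactly the $\Sigma^1_2$ ones, and the definable sets of numbers are exactly the $\Sigma^1_2$ sets. Hence \IFL{} does not contain second-order logic, and is strictly weaker than \SOL.
\end{corollary}
\begin{proof}
An expansion of $\mathcal N$ is coded by a real, and its theory is a $\Delta^1_1$ function of that real. So definable team properties, and with them definable sets, are $\Sigma^1_2$ by Theorem \ref{open}.

Conversely, let $\mathcal Z$ be a $\Sigma^1_2$ team property. Let $K$ consist of the infinite $(M,R)$ for which
\[\{\ov n\in\omega^k\mid(M,R)\models R(S^{n_1}0,\dots,S^{n_k}0)\}\in\mathcal Z.\]
This class satisfies condition 2 of Theorem \ref{open}, and the resulting formula defines $\mathcal Z$ in $\mathcal N$. For a $\Sigma^1_2$ set $E\subseteq\omega$, take $\mathcal Z$ to be the power set of $E$. Finally, a complete $\Pi^1_2$ set is second-order definable in $\mathcal N$ and is not $\Sigma^1_2$.
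\end{proof}

\begin{corollary}
On infinite models, every sentence of \IFL{} is equivalent to one whose only fixpoint operators are a $\nu$ inside a $\mu$. The lower levels are ordered in expressive power as follows:
\[\text{IF-logic}\ =\ \nu\text{-sentences}\ <\ \mu\text{-sentences}\ <\ \nu\mu\text{-sentences}\ <\ \IFL.\]
\end{corollary}
\begin{proof}
The normal form, the equality and the inclusions follow from Theorem \ref{upper}, Lemma \ref{lower} and Theorem \ref{equiv}. We prove strictness.

The infinite models in which $S^n0=0$ for some $n\geq1$ form a $\PC(\Sigma^0_1)$ class. It is not closed under ultraproducts, so it is not definable in existential second-order logic.

The infinite models in which $P(S^n0)$ holds for infinitely many $n$ form a $\PC(\Sigma^1_1)$ class. Suppose that it were $\PC(\Sigma^0_1)$. It would then be a countable union of classes, each consisting of the reducts of the infinite models of one first-order sentence. By compactness, the sets $\{n\mid P(S^n0)\}$ arising in one such class form a closed subset of $2^\omega$. So the family of infinite subsets of $\omega$ would be $F_\sigma$, contrary to the Baire category theorem.

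If $K$ is $\PC(\Sigma^1_1)$, then $\{n\mid(\mathcal N,n)\in K\}$ is $\Sigma^1_1$. On the other hand, for any $\Sigma^1_2$ set $E$, the class $K_E$ of infinite models in which $c=S^n0$ for some $n\in E$ is $\PC(\Sigma^1_2)$. Taking $E$ outside $\Sigma^1_1$ gives the last inequality.
\end{proof}

\begin{corollary}
Sentences of \IFL{} are preserved under ultrapowers, and a sentence with an infinite model has models of all infinite cardinalities. Hence neither connectedness of graphs nor well-ordering is expressible in \IFL. Satisfiability for \IFL{} is $\Sigma^1_2$-complete.
\end{corollary}
\begin{proof}
An ultrapower of a witnessing expansion has the same theory, and this theory has models of all infinite cardinalities. A nonprincipal ultrapower over $\omega$ of an infinite path is disconnected, and one of $(\omega,<)$ is not well-ordered.

By Theorem \ref{equiv} and Lemma \ref{shape}, a sentence is satisfiable iff $\Delta(t)\cup\{\exists x\exists y\,x\neq y\}$ is consistent for some accepting shape $t$. This is $\Sigma^1_2$. For hardness, let $E$ be $\Sigma^1_2$-complete, and let $\phi$ define the class $K_E$ above. Then $\phi\wedge c=S^n0\wedge\bigwedge_{m<n}c\neq S^m0$, together with the sentence saying that $S$ is injective and omits $0$, is satisfiable iff $n\in E$.
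\end{proof}

In view of Remark \ref{example} and the last corollary, one may prefer the logic $\IFL[\to_0]$, which contains \textbf{LFP} by Theorem \ref{equiv}. It has an equally simple description.

\begin{theorem}
A class of infinite models is the class of infinite models of a sentence of $\IFL[\to_0]$ iff it consists of the reducts of those infinite models of a first-order sentence in which a distinguished relation $<$ is a well-ordering. The sets of numbers definable in $\mathcal N$ are again the $\Sigma^1_2$ sets.
\end{theorem}
\begin{proof}
We work with $\ESOL[\forall_0]$.

$\Longleftarrow$: Quantify existentially over the additional symbols, and express well-foundedness by $\forall z[\mu Z(x).\forall y(\neg\,y<x\vee Z(y))](z)$.

$\Longrightarrow$: Suppose that Eloise wins the game for $\Phi$ on an infinite model $M$. Abelard chooses only conjuncts and elements, so the tree of plays following her strategy has at most $|M|$ nodes. Let $Z$ be a $\mu$-variable. Write $w'\prec_Zw$ if there is a path from $w$ down to $w'$ which lies inside the body of $Z$ and passes an atom of $Z$ before reaching $w'$. This relation is well-founded, since the strategy is winning. Its rank function $r_Z$ has values below $|M|^+$, and has the following property:
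\begin{quote}
($\dagger$) along an edge inside the body of $Z$, the value of $r_Z$ does not increase, and it decreases if the edge starts at an atom of $Z$.
\end{quote}
Identify the nodes with elements of $M$. Expand $M$ by the root, the edge relation, predicates for the labels, and functions $G_i(w,\ov x)$ giving the value of $f_i$ at $w$. Add a sufficiently long well-ordering $<$ of $M$, and the functions $r_Z$ with values in $(M,<)$. One first-order sentence says that the root is labelled $\Phi$, that edges are legal moves, that each move of Abelard is present, that every other nonterminal node has a successor, that the terminal nodes are winning, and that ($\dagger$) holds.

Conversely, in any model of this sentence with $<$ a well-ordering, Eloise wins by following the edges. Indeed, an infinite play lost by her would eventually stay in the body of some $\mu$-variable $Z$ and visit its atoms infinitely often, contrary to ($\dagger$).

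In $\mathcal N$, the existence of an expansion with $<$ a well-ordering is a $\Sigma^1_2$ condition. With Lemma \ref{plus} and Corollary \ref{arith}, this gives the last claim.
\end{proof}

\section{Further Work}

\subsection{Bounded Arity}
The sentences of Lemma \ref{lower} pass only $s_0$, $s_1$, $N$ and one element through their fixpoints. The arities needed in their fixpoint-free part depend on the class to be defined. It would be interesting to know which $\PC(\Sigma^1_2)$ classes can be defined when the total number of universally quantified variables is bounded.

\subsection{Games of Imperfect Information}
Bradfield \cite{Bra03} also relates fixpoints in IF-logic to parity games of imperfect information. Remark \ref{example} shows that, on infinite models, it matters whether a parity condition is imposed on sequences of teams or on single plays. We have treated the first reading. We do not know whether a semantics of the second kind has exactly the strength of $\IFL[\to_0]$.

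\begin{thebibliography}{99}

\bibitem{AV}
\textsc{Abramsky, S.}, and \textsc{J. V\"a\"an\"anen}, `From IF to BI', \emph{Synthese}, 167 (2009), 207--230.

\bibitem{Bra98}
\textsc{Bradfield, J.C.}, `The modal mu-calculus alternation hierarchy is strict', \emph{Theoretical Computer Science}, 195 (1998), 133--153.

\bibitem{Bra03}
\textsc{Bradfield, J.C.}, `Parity of imperfection or fixing independence', in \emph{Computer Science Logic 2003}, vol.~2803 of \emph{Lecture Notes in Computer Science}, Springer, 2003, pp.~72--85.

\bibitem{BK}
\textsc{Bradfield, J.C.}, and \textsc{S. Kreutzer}, `The complexity of independence-friendly fixpoint logic', in \emph{Computer Science Logic 2005}, vol.~3634 of \emph{Lecture Notes in Computer Science}, Springer, 2005, pp.~355--368.

\bibitem{CKS}
\textsc{Chandra, A.K.}, \textsc{D.C. Kozen}, and \textsc{L.J. Stockmeyer}, `Alternation', \emph{Journal of the ACM}, 28 (1981), 114--133.

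\bibitem{CV}
\textsc{Craig, W.}, and \textsc{R.L. Vaught}, `Finite axiomatizability using additional predicates', \emph{Journal of Symbolic Logic}, 23 (1958), 289--308.

\bibitem{End}
\textsc{Enderton, H.B.}, `Finite partially-ordered quantifiers', \emph{Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik}, 16 (1970), 393--397.

\bibitem{Gra}
\textsc{Gr\"adel, E.}, `Finite model theory and descriptive complexity', in \emph{Finite Model Theory and Its Applications}, Springer, 2007, pp.~125--230.

\bibitem{HS}
\textsc{Hintikka, J.}, and \textsc{G. Sandu}, `Informational independence as a semantical phenomenon', in \emph{Logic, Methodology and Philosophy of Science VIII}, Elsevier, 1989, pp.~571--589.

\bibitem{Hod}
\textsc{Hodges, W.}, `Compositional semantics for a language of imperfect information', \emph{Logic Journal of the IGPL}, 5 (1997), 539--563.

\bibitem{Kle}
\textsc{Kleene, S.C.}, `Finite axiomatizability of theories in the predicate calculus using additional predicate symbols', \emph{Memoirs of the American Mathematical Society}, 10 (1952), 27--68.

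\bibitem{KV}
\textsc{Kontinen, J.}, and \textsc{J. V\"a\"an\"anen}, `On definability in dependence logic', \emph{Journal of Logic, Language and Information}, 18 (2009), 317--332.

\bibitem{Lub}
\textsc{Lubarsky, R.S.}, `$\mu$-definable sets of integers', \emph{Journal of Symbolic Logic}, 58 (1993), 291--313.

\bibitem{Mos}
\textsc{Moschovakis, Y.N.}, \emph{Descriptive Set Theory}, 2nd edn., American Mathematical Society, 2009.

\bibitem{Rab}
\textsc{Rabin, M.O.}, `Weakly definable relations and special automata', in Y.~Bar-Hillel (ed.), \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, pp.~1--23.

\bibitem{Vaa}
\textsc{V\"a\"an\"anen, J.}, \emph{Dependence Logic: A New Approach to Independence Friendly Logic}, Cambridge University Press, 2007.

\bibitem{Wal}
\textsc{Walkoe, W.J.}, `Finite partially-ordered quantification', \emph{Journal of Symbolic Logic}, 35 (1970), 535--555.

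\bibitem{Yang}
\textsc{Yang, F.}, `Expressing second-order sentences in intuitionistic dependence logic', \emph{Studia Logica}, 101 (2013), 323--342.

\end{thebibliography}
\end{document}
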